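\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\range}{\operatorname{range}}
\allowdisplaybreaks

\begin{document}

\title{Secure Degrees of Freedom of the MIMO Gaussian Wiretap Channel with Helpers and No Eavesdropper CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian wiretap channel with $M$ helpers and multiple antennas, when the transmitters have no channel state information (CSI) about the eavesdropper. For single-antenna terminals, Xie and Ulukus showed that blind cooperative jamming attains the optimal $\frac{M}{M+1}$ secure degrees of freedom (d.o.f.). We prove that, with $N$ antennas at each legitimate terminal and $K<(M+1)N$ antennas at the eavesdropper, the secrecy capacity is $\left(N-\frac{K}{M+1}\right)\frac12\log P+O(1)$, where secrecy is required outside a fixed, arbitrarily small fraction of the eavesdropper gains. For arbitrary numbers of antennas at all terminals, we give a formula that is the exact secure d.o.f.\ when the eavesdropper gains fade. It is also achievable for fixed gains, where we prove it optimal for three classes of antenna configurations. The converses cover all codes. In particular, they close the gap between the linear and the general secure d.o.f.\ left by Mukherjee and Ulukus for one helper and $N<K<2N$.
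\end{abstract}

\section{Introduction}

The information-theoretic study of secrecy over noisy channels began with Wyner's wiretap channel \cite{wyner}. Its secrecy capacity was found in general by Csisz\'ar and K\"orner \cite{ck}, and for Gaussian noise by Leung-Yan-Cheong and Hellman \cite{lh}. With single antennas, this capacity stays bounded as the power $P$ grows. Independent helpers can raise it by cooperative jamming \cite{ty}, and structured jamming makes it grow like $\log P$ \cite{hy}. The coefficient of $\frac12\log P$ is called the secure d.o.f.

Xie and Ulukus found the secure d.o.f.\ with $M$ helpers and single antennas to be $\frac{M}{M+1}$ \cite{xu1}. Building on \cite{kz}, they then showed that this value can be reached without eavesdropper CSI \cite{xu2}; see \cite{mxu} for fading gains and for other networks. With multiple antennas, the closest results concern one helper. Nafea and Yener settled that case under full CSI \cite{ny}. Mukherjee and Ulukus \cite{mu} considered it without eavesdropper CSI, for fading gains, $N$ antennas at the legitimate terminals and $K$ at the eavesdropper. They showed that $N-\frac K2$ is optimal for $K\le N$. For $N<K<2N$ they proved it optimal among linear schemes, while their bound for general codes is $\min\{\frac N2,\frac{2N(2N-K)}{4N-K}\}$. They obtained the same results for the two-user multiple access wiretap channel. A sum secure d.o.f.\ for a related multiple access model with several unknown eavesdroppers is reported in \cite{amir}. Constant-gap approximations for one single-antenna helper are studied in \cite{fw}.

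In this paper, we allow any number of helpers and any number of antennas at every terminal. We give a formula that is achievable without eavesdropper CSI, and we prove that it is always optimal when the eavesdropper gains fade. For fixed gains, which is the setting of \cite{xu2}, we prove that it is optimal in three cases: the eavesdropper has no more antennas than the legitimate transmitter, every transmitter has at least as many antennas as the legitimate receiver, or every helper has one antenna. For example, if the eavesdropper of \cite{xu2} is given $K\le M$ antennas, the secure d.o.f.\ is exactly $1-\frac{K}{M+1}$. When all legitimate terminals have the same number of antennas, we also reduce the $o(\log P)$ error to a constant, outside an outage set in the sense of \cite{nm}. This sharpens \cite{xu2} even for single antennas.

The scheme of \cite{xu2} lets all transmitters jam, aligns the jamming at the legitimate receiver, and lets it fill the signal space of the eavesdropper. We keep this principle. With unequal numbers of antennas, however, one must choose the subspaces in which to align. Different choices cannot in general be time-shared, since the eavesdropper has to be saturated in each channel use. We therefore place them at different power levels. The constellations combine monomial alignment \cite{mot} with digit expansions as in \cite{wsv}. In place of a minimum distance bound we use collision probabilities, as in Kaufman's proof of the projection theorem \cite{kauf}.

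The converses need two new arguments. For fixed gains, we add to the inputs an artificial Gaussian signal that the eavesdropper cannot see. The secrecy rate is then at most the information that one additional observation gives about this signal, and symmetry limits that information. For fading gains, we start from the aligned image sets method of Davoodi and Jafar \cite{dj}. We show that every code has a quantization of its inputs which the eavesdropper essentially learns, and below which the eavesdropper is saturated. This is a counterpart, for arbitrary codes, of the full-space property of linear schemes in \cite{mu}. We combine it with an entropy inequality of Brascamp--Lieb type \cite{ajn,bcct}.

\section{System Model and Definitions}

Transmitter $1$ is the legitimate transmitter, and transmitters $2,\ldots,M+1$ are helpers, $M\ge1$. Transmitter $j$ has $m_j$ antennas, and $T=\sum_j m_j$. The legitimate receiver and the eavesdropper have $N$ and $K$ antennas, and observe
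\begin{align}
Y_1(t)&=\sum_{j=1}^{M+1}\sH_jX_j(t)+Z_1(t)=\sH X(t)+Z_1(t),\\
Y_2(t)&=\sum_{j=1}^{M+1}\sG_j(t)X_j(t)+Z_2(t)=\sG(t)X(t)+Z_2(t).
\end{align}
All quantities are real, the noises are independent and standard Gaussian, and $\frac1n\sum_{t=1}^n\E\|X_j(t)\|^2\le P$. Transmitter $1$ encodes a uniform message $W$ of rate $R$ stochastically. The pair $(W,X_1^n)$ and the helper sequences are mutually independent, and are independent of the eavesdropper gains. All terminals know $\sH$, and the eavesdropper also knows its own gains. If $K\ge T$, the eavesdropper can invert its channel, so we assume $1\le K<T$. Logarithms are to base $2$, and $L=\frac12\log P$. Capacities are monotone in $P$, so we may take $L$ to be an integer.

We require a vanishing probability of decoding error, and consider two models of secrecy.

\emph{Fixed gains.} Here $\sG(t)=\sG$, and as in \cite{xu2} the transmitters know only that the squared entries of $\sG$ sum to at most $\bar c$. Let $\mu$ be the uniform probability measure on this ball. A rate is $\epsilon$-achievable if a single sequence of codes has $\frac1nI(W;Y_2^n|\sG=g)\to0$ for all $g$ in a set of measure at least $1-\epsilon$. Let $C_s(P,\epsilon)$ be the supremum of these rates, and let
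\[
D_s=\lim_{\epsilon\to0}\limsup_{P\to\infty}C_s(P,\epsilon)/L.
\]

\emph{Fading gains.} Here the $\sG(t)$ are i.i.d., with a bounded density of bounded support. We require $\frac1nI(W;Y_2^n|\sG^n)\to0$, and denote the secrecy capacity by $C_s^{\rm f}(P)$.

All our achievability results hold with strong secrecy, that is, without the factor $\frac1n$.

\subsection{Main Results}

For a subspace $\cS\subseteq\R^N$, let
\[
b(\cS)=\sum_{j=2}^{M+1}\dim\{x:\sH_jx\in\cS\}.
\]
This counts the dimensions in which the helpers can transmit while staying inside $\cS$ at the legitimate receiver. Let $\psi$ be the smallest concave function on $[0,N]$ with $\psi(\dim\cS)\ge b(\cS)$ for all $\cS$. It is nondecreasing and piecewise linear, and $\psi(N)=T-m_1$. Each vertex $s$ of $\psi$, including $0$ and $N$, is an integer with $\psi(s)=b(\cS)$ for some $\cS$ of dimension $s$. Define
\begin{equation}\label{eq:D}
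D=\max\big\{d\in[0,\min(m_1,N)]:\ K+d\le m_1+\psi(N-d)\big\}.
\end{equation}

\begin{theorem}\label{th:main}
For all $\sH_2,\ldots,\sH_{M+1}$ and almost every $\sH_1$, the following hold.
\begin{itemize}
\item[(a)] For fading gains, $C_s^{\rm f}(P)=DL+o(L)$.
\item[(b)] For fixed gains, $C_s(P,\epsilon)\ge DL-o(L)$ for every $\epsilon\in(0,1)$.
\item[(c)] For fixed gains, $D_s=D$ in each of the following cases: (i) $K\le m_1$; (ii) every $\sH_j$, $1\le j\le M+1$, has rank $N$; (iii) every helper has one antenna, and any $\rho=\min(M,N)$ of the helper gain vectors are linearly independent.
\end{itemize}
\end{theorem}

The formula is easy to evaluate in the main cases:
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|l|l}
Helpers & $\psi(s)$ & $D$\\ \hline
all of rank $N$ & $T-m_1-M(N-s)$ & $\min\{m_1,N,\frac{T-K}{M+1}\}$\\
as in (iii) & $M\min(s/\rho,1)$ & $\min\{m_1,N,T-K,\frac{\rho(T-K)+M(N-\rho)}{M+\rho}\}$\\
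one, of full rank & $\min\{m_2,s+(m_2-N)^+\}$ & $\min\{m_1,N,T-K,\frac{m_1+\max(m_2,N)-K}{2}\}$
\end{tabular}
\end{center}

\begin{theorem}\label{th:gap}
Let every $\sH_j$ be an invertible $N\times N$ matrix. There are constants $c$ and $\epsilon_0>0$ such that, for all $P\ge1$ and $0<\epsilon\le\epsilon_0$,
\[
-\log\frac1\epsilon-c\ \le\ C_s(P,\epsilon)-\Big(N-\frac K{M+1}\Big)\frac12\log P\ \le\ c.
\]
\end{theorem}

For $N=K=1$, the choice $\epsilon=L^{-2}$ and the Borel--Cantelli lemma recover the almost-everywhere statement of \cite{xu2}, with $O(\log\log P)$ in place of $o(\log P)$.

In the multiple access wiretap channel, each transmitter $j$ has an independent message $W_j$, and the receiver must decode $W=(W_1,\ldots,W_{M+1})$, which is to be kept secret.

\begin{theorem}\label{th:mac}
Let $m_j=N$ for all $j$, and let the eavesdropper gains fade. Let the matrices $\sH(t)$ be i.i.d.\ over time (possibly constant), bounded, known to all terminals and independent of the eavesdropper gains, with $\E\log\|\sH_j(t)^{-1}\|<\infty$. Then the secure d.o.f.\ with $M$ helpers and the sum secure d.o.f.\ of the $(M+1)$-user multiple access wiretap channel both equal $N-\frac K{M+1}$.
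\end{theorem}

For $M=1$ and gains with a bounded density, this removes the linearity assumption from \cite{mu}.

\subsection{Rounding}

We write $[B]$ for the coordinatewise floor of $B$. Matrices act on $n$-length sequences letter by letter, and we omit the superscript $n$ in the converses. Constants in $O(\cdot)$ do not depend on $n$, $P$ or the code. In the converses $n$ is large enough that the Fano and leakage terms are at most $n$. For a vector $k$ of nonnegative integers, $|k|=\sum_tk_t$. The following facts are used throughout.

\begin{itemize}
\item[(R1)] An integer sequence with mean square $O(1)$ per letter has entropy $O(n)$. Applied to $[B']-[\sF[B]]$, this gives $H([B']\,|\,[B])=O(n)$ whenever $B'-\sF B$ has mean square $O(1)$ per letter and $\sF$ is known and bounded.
\item[(R2)] If $B(t)$ lies in a given set of diameter $O(2^{k_t})$ in a $d$-dimensional affine subspace, then $H([B])\le d|k|+O(n)$, by counting unit cubes.
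\item[(R3)] If $Z$ is standard Gaussian and independent of $(W,B)$, then $|I(W;B+Z)-I(W;[B])|=O(n)$. Indeed, $H([B]\,|\,B+Z)=O(n)$ by (R1), and $I(W;B+Z\,|\,[B])\le h(B-[B]+Z)-h(Z)=O(n)$.
\end{itemize}

\section{Achievable Scheme with no Eavesdropper CSI}\label{sec:ach}

\subsection{Signals and Rates}

Let $V$ be uniform on $\{0,\ldots,2^\ell-1\}^{m_1}$. Let $U_1,\ldots,U_{M+1}$ be finitely valued jamming vectors of norm $O(2^\ell)$, independent of each other and of $V$. The inputs are
\[
X_1=V+U_1,\qquad X_j=U_j\quad(j\ge2),
\]
and the power constraints hold for an integer $\ell=L-O(1)$. With $U=(U_1,\ldots,U_{M+1})$ and $J=\sH U$, the outputs are
\[
Y_1=\sH_1V+J+Z_1,\qquad Y_2=\sG_1V+\sG U+Z_2.
\]
The signal $V$ needs no structure, because it is decoded through an outer code. We will choose $U$ so that $J$ costs the receiver little, while $\sG U$ has nearly the largest possible entropy.

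\begin{lemma}\label{lem:code}
Suppose that $I(V;Y_2|\sG=g)\le R'$ for all $g$ in a set $\mathcal G$. For every $R<I(V;Y_1)-R'$, one sequence of codes of rate $R$ is reliable and has $I(W;Y_2^n|\sG=g)\to0$ for almost every $g\in\mathcal G$. For fading gains, every $R<I(V;Y_1)-I(V;Y_2|\sG)$ is achievable with strong secrecy.
\end{lemma}

\begin{proof}
This is the usual resolvability argument \cite{hay}. The jamming is i.i.d.\ over time. Give each message $2^{n(R'+\delta)}$ codewords drawn i.i.d.\ from the law of $V$, where $R+R'+\delta<I(V;Y_1)$, and send one of them at random. The expected error probability is exponentially small. By Jensen's inequality, the expected leakage at $g$ is at most $\E\log(1+2^{\imath_g-n(R'+\delta)})$, where $\imath_g$ is the information density of $(V^n,Y_2^n)$. It is a sum of $n$ i.i.d.\ terms that are bounded above and have mean at most $R'$. By the Chernoff bound, the expected leakage is exponentially small, hence summable in $n$. By Fubini's theorem, almost every sequence of codebooks has the required properties. For fading gains, treat $\sG(t)$ as part of the eavesdropper's output.
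\end{proof}

We first bound the rate to the legitimate receiver. Let $r=\operatorname{rank}\sH_1$, and let $\Pi$ be the orthogonal projection onto $(\range\sH_1)^\perp$. Since $\Pi(\sH_1V+J)=\Pi J$,
\[
H([\sH_1V+J])\ge H([\Pi J])+H([\sH_1V+J]\,|\,U)-O(1)\ge H([\Pi J])+r\ell-O(1).
\]
The last step follows by conditioning on all but $r$ suitable coordinates of $V$. By (R3),
\begin{equation}\label{eq:bob}
I(V;Y_1)\ge r\ell-\big(H(J)-H([\Pi J])\big)-O(1).
\end{equation}
Next, (R1)--(R3) bound the leakage, uniformly over bounded $g$:
\begin{equation}\label{eq:eve}
I(V;Y_2|\sG=g)\le K\ell-H([gU])+O(1).
\end{equation}

To estimate $H([gU])$, let $\sF$ be any random matrix with $d$ rows and a bounded density of bounded support. Then
\begin{equation}\label{eq:coll}
\Pr\big([\sF x]=[\sF x']\big)\le c\,\max(1,\|x-x'\|_\infty)^{-d}.
\end{equation}
Indeed, the event implies $\|\sF(x-x')\|_\infty<1$, and we integrate first over the column that multiplies the largest coordinate of $x-x'$. For a random vector $B$ and an independent copy $B'$, Jensen's inequality gives
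\begin{equation}\label{eq:renyi}
H([fB])\ge-\log\chi_B(f),\qquad\text{where }\chi_B(f)=\Pr([fB]=[fB']).
\end{equation}

\subsection{Square Channel Matrices}\label{sec:square}

In the setting of Theorem~\ref{th:gap}, let $q=\lceil2^{K\ell/T}\rceil$ and $U_j=(2^\ell/q)\sH_j^{-1}\xi_j$, with $\xi_j$ uniform on $\{0,\ldots,q-1\}^N$. Then
\[
H(J)\le N\log((M+1)q)=\frac{K\ell}{M+1}+O(1).
\]
Each value of $\xi-\xi'\in\mathbb Z^T$ has probability at most $q^{-T}$, and $O(i^{T-1})$ values have maximum norm $i$. Since $K\le T-1$, (\ref{eq:coll}) gives
\[
\E\chi_U(\sG)\le q^{-T}\Big(1+c\sum_{i=1}^{q}i^{T-1}(i2^\ell/q)^{-K}\Big)=O(2^{-K\ell}).
\]
By Markov's inequality, (\ref{eq:eve}) and (\ref{eq:renyi}), the leakage is at most $\log\frac1\epsilon+O(1)$ outside a set of measure $\epsilon$. Together with (\ref{eq:bob}) and Lemma~\ref{lem:code}, this proves the lower bound in Theorem~\ref{th:gap}.

For fading gains, Jensen's inequality gives leakage $O(1)$. If $\sH(t)$ varies, use the scheme only at times when $\max_j\|\sH_j(t)^{-1}\|$ is below a threshold. The constants are uniform over these times. Letting the threshold grow proves achievability in Theorem~\ref{th:mac}.

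\subsection{General Channel Matrices}

Call a family of random vectors $B=(B_\ell)_{\ell\ge0}$ \emph{$a$-spread} if $\|B_\ell\|=O(2^\ell)$ and
\[
\sup_x\Pr(\|B_\ell-x\|_\infty\le2^k)\le2^{-a(\ell-k)+o(\ell)}\quad\text{uniformly for }0\le k\le\ell.
\]
This implies $H([B_\ell])\ge a\ell-o(\ell)$. For $\sF$ as above, summing (\ref{eq:coll}) over dyadic distances gives
\[
\E\chi_{B_\ell}(\sF)\le\sum_{k=0}^{\ell}2^{-dk-a(\ell-k)+o(\ell)}\le2^{-\min(a,d)\ell+o(\ell)}.
\]
By (\ref{eq:renyi}) and the inequalities of Jensen and Markov,
\begin{equation}\label{eq:proj}
H([fB_\ell])\ge\min(a,d)\ell-o(\ell)
\end{equation}
holds on average over $f\sim\sF$, and also outside a set of $f$ of probability $\ell^{-2}$. By the Borel--Cantelli lemma, it holds for almost every $f$ and all large $\ell$. In view of (\ref{eq:eve}), the leakage is therefore $o(\ell)$ as soon as $U$ is $K$-spread.

We need a scalar constellation that is nearly dense and remains aligned under given gains.

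\begin{lemma}\label{lem:xi}
For every finite $\mathcal A\subset\R$ there are $1$-separated sets $\Xi_\ell\subset[-2^\ell,2^\ell]$ such that $|\Xi_\ell|\ge2^{\ell-o(\ell)}$ and $|a_1\Xi_\ell+\cdots+a_T\Xi_\ell|\le2^{\ell+o(\ell)}$ for all $a_1,\ldots,a_T\in\mathcal A$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $\mathcal M_d$ be the additive group generated by the monomials of degree at most $d$ in the elements of $\mathcal A$. It is free, of rank $1\le\nu_d\le(d+1)^{|\mathcal A|}$. Hence $\nu_{d+1}\le(1+\delta)\nu_d$ for some $d$. Let $\Gamma\subset\mathcal M_d$ consist of the elements with coordinates in $\{0,\ldots,q-1\}$ in a fixed basis, and put $\gamma=|\Gamma|=q^{\nu_d}$. The elements of $\sum_ia_i\Gamma$ have coordinates $O(q)$ in a fixed basis of $\mathcal M_{d+1}$. We can therefore fix $q\ge2$ so that $|\sum_ia_i\Gamma|\le\gamma^{1+2\delta}$.

Consider $\xi=\sum_{i=0}^{p-1}\theta_i\gamma^i\zeta_i$, where the digits $\zeta_i$ are i.i.d.\ uniform on $\Gamma$ and $\theta_i\in[1,2]$. Choose $p$ so that $\gamma^p$ is of order $2^\ell$ and $|\xi|\le2^\ell$ always. Draw the $\theta_i$ independently and uniformly. Two independent digit strings have their highest disagreement at position $i$ with probability at most $\gamma^{-(p-1-i)}$. In that case, integration over $\theta_i$ shows that their values are within distance $1$ with probability $O(\gamma^{-i})$. Thus some choice of the $\theta_i$ gives $\Pr(|\xi-\xi'|\le1)=O(p\gamma^{-p})$.

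By the Cauchy--Schwarz inequality, the support of $\xi$ then meets at least $c\gamma^p/p$ of the intervals $[z,z+1)$, $z\in\mathbb Z$. Keep the more numerous parity class of these intervals, and choose one support point in each. The resulting set is $1$-separated, and its sumsets have at most $\gamma^{(1+2\delta)p}$ elements. Finally, let $\delta\to0$ slowly as $\ell\to\infty$.
\end{proof}

\emph{Layers.} Take subspaces $\cV_j\subseteq\R^{m_j}$ and put $\cS'=\sum_j\sH_j\cV_j$. Fix bases of these spaces. Let $\mathcal A$ consist of $0$ and the matrix entries of the maps $\sH_j:\cV_j\to\cS'$. The \emph{layer} on $(\cV_j)$ is obtained by giving the $U_j\in\cV_j$ independent coordinates, uniform on $\Xi_\ell$. Any linear image of rank $e$ of these coordinates is $e$-spread, as one sees by conditioning on all but $e$ suitable coordinates. With Lemma~\ref{lem:xi}, this gives
\begin{equation}\label{eq:layer}
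\begin{gathered}
U\text{ is }\Big(\sum_j\dim\cV_j\Big)\text{-spread},\quad J\text{ is }(\dim\cS')\text{-spread},\quad \Pi J\text{ is }(\dim\Pi\cS')\text{-spread},\\
H(J)\le\ell\dim\cS'+o(\ell).
\end{gathered}
\end{equation}

\emph{Stacking.} Given independent families $B^+,B^-$ and $\lambda\in[0,1]$, put $\ell_+=\lfloor\lambda\ell\rfloor$ and $\ell_-=\ell-\ell_+$. Their \emph{stack} is $B_\ell=2^{\ell_-}B^+_{\ell_+}+B^-_{\ell_-}$.

\begin{lemma}\label{lem:stack}
If $\|B_\ell^\pm\|=O(2^\ell)$, then $H([B_\ell])\ge H([B^+_{\ell_+}])+H([B^-_{\ell_-}])-O(1)$. If $B^\pm$ is $a_\pm$-spread and $a_+\ge a_-$, then $B$ is $a$-spread with $a=\lambda a_++(1-\lambda)a_-$.
\end{lemma}

\begin{proof}
The value $[B_\ell]$ leaves $O(1)$ choices for $[B^+_{\ell_+}]$. Given $B^+_{\ell_+}$, it leaves $O(1)$ choices for $[B^-_{\ell_-}]$. This proves the first claim.

Suppose now that $B_\ell$ lies in a given cube of radius $2^k$. If $k\ge\ell_-$, this confines $B^+_{\ell_+}$ to a cube of radius $O(2^{k-\ell_-})$, which has probability at most $2^{-a_+(\ell-k)+o(\ell)}$. If $k<\ell_-$, it confines $B^+_{\ell_+}$ to a cube of radius $O(1)$, and then $B^-_{\ell_-}$ to a cube of radius $2^k$. The probability is at most $2^{-a_+\ell_+-a_-(\ell_--k)+o(\ell)}=2^{-a\ell+a_-k+o(\ell)}$. Both bounds suffice, because $a_-\le a\le a_+$.
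\end{proof}

Call $(a,z)$ \emph{realizable} if there are independent jamming vectors such that $U$ is $a$-spread and $H(J)-H([\Pi J])\le z\ell+o(\ell)$. The realizable pairs form a convex set. To see this, stack two constructions with the larger $a$ on top, apply Lemma~\ref{lem:stack} to $U$ and to $\Pi J$, and use $H(J)\le H(J^+)+H(J^-)$.

Let $s_0=N-\min(m_1,N)$. We claim that, for almost every $\sH_1$,
\begin{equation}\label{eq:claim}
\big(m_1-N+s+\psi(s),\ s-s_0\big)\text{ is realizable for all }s\in[s_0,N].
\end{equation}
By convexity, it is enough to treat the vertices $s\ge s_0$ of $\psi$ and the point $s_0$. For each vertex $s$, fix a subspace $\cS_s$ of dimension $s$ with $b(\cS_s)=\psi(s)$. These choices do not involve $\sH_1$.

First let $s\ge s_0$ be a vertex. Almost every $\sH_1$ has rank $r=N-s_0$ and satisfies $\cS_s+\range\sH_1=\R^N$. Then $\dim(\cS_s\cap\range\sH_1)=s-s_0$. Use the layer on $\cV_j=\{x:\sH_jx\in\cS_s\}$, $1\le j\le M+1$. We have $\dim\cV_1=m_1-N+s$ and $\sum_{j\ge2}\dim\cV_j=\psi(s)$. Since $\cS'\subseteq\cS_s$,
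\[
\dim\cS'-\dim\Pi\cS'=\dim(\cS'\cap\range\sH_1)\le s-s_0.
\]
Now (\ref{eq:layer}) gives (\ref{eq:claim}) at $s$.

Next suppose that $s_0=\lambda s_++(1-\lambda)s_-$ lies strictly between consecutive vertices $s_-<s_+$. Form two layers with $\cV_1=\{0\}$ and $\cV_j=\{x:\sH_jx\in\cS_{s_\pm}\}$ for $j\ge2$. Their spaces $\cS'$ have dimensions $s'_\pm\le s_\pm$. If $\psi(s_+)=\psi(s_-)$, use only the layer for $s_-$. Otherwise $\psi(s'_+)\ge\psi(s_+)>\psi(s_-)$, so $s'_+>s_-\ge s'_-$, and we stack the two layers with weight $\lambda$. In both cases $U$ is $\psi(s_0)$-spread, and for some $s'\le s_0$ the family $J$ is $s'$-spread with $H(J)\le s'\ell+o(\ell)$.

This family $J$ does not depend on $\sH_1$. Apply (\ref{eq:proj}) with $\sF$ uniform on the unit ball of $s_0\times N$ matrices. For almost every $f$ we get $H([fJ])\ge s'\ell-o(\ell)$. By (R1), this property depends only on $\ker f$, which is uniformly distributed among the $m_1$-dimensional subspaces. It therefore holds for $\Pi$ for almost every $\sH_1$. Thus $(\psi(s_0),0)$ is realizable, and (\ref{eq:claim}) is proved.

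Finally, take $s=N-D$ in (\ref{eq:claim}). By (\ref{eq:D}), $U$ is $K$-spread, so (\ref{eq:eve}) and (\ref{eq:proj}) give leakage $o(\ell)$. By (\ref{eq:bob}), $I(V;Y_1)\ge(r-s+s_0)\ell-o(\ell)=D\ell-o(\ell)$. Lemma~\ref{lem:code} now proves Theorem~\ref{th:main}(b) and the lower bound in Theorem~\ref{th:main}(a).

\section{Converse for Fixed Eavesdropper Gains}\label{sec:fixed}

We prove cases (ii) and (iii) of Theorem~\ref{th:main}(c), and the upper bound in Theorem~\ref{th:gap}. Case (i) is treated in Section~\ref{sec:finish}.

\subsection{A Signal Invisible to the Eavesdropper}

Put $\bar K=T-K$. Let $\Theta$ be an i.i.d.\ $\mathcal N(0,PI_{\bar K})$ sequence, independent of everything else. Fix $\sigma>0$ with $\sigma^2(I+\sum_j\sH_j\sH_j^\top)\preceq I$. For a $T\times\bar K$ matrix $\Phi$ with blocks $\Phi_j\in\R^{m_j\times\bar K}$, define
\[
S_j=X_j+\Phi_j\Theta+\sigma E_j,\qquad S=(S_2,\ldots,S_{M+1}),
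\]
where $E=(E_j)$ is independent standard Gaussian noise. For an $N\times\bar K$ matrix $\Psi$, define
\[
\Omega(\Psi)=\Psi\Theta+\sum_{j\ge2}\sH_jX_j'+Z_1'.
\]
Primes denote independent copies, drawn afresh for each observation. Thus $\Omega(\Psi)$ shows $\Psi\Theta$ through the disturbance that the legitimate receiver faces.

These observations are conditionally independent given $\Theta$. For conditionally independent $A$ and $B$,
\begin{equation}\label{eq:dim}
I(\Theta;A|B)=I(\Theta;A)-I(A;B).
\end{equation}
Hence $I(\Theta;A|B)$ can only increase when $B$ is degraded or when parts of $B$ are removed. Also, any fixed number of the observations carries at most $\bar KnL+O(n)$ bits about $\Theta$, since revealing the input sequences leaves a Gaussian channel with $\bar K$ inputs. This $O(n)$ term grows only logarithmically with the norms of the coefficient matrices.

\begin{lemma}\label{lem:probe}
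Let $g$ have rank $K$, and let $\range\Phi=\ker g$. A reliable code with $I(W;Y_2|\sG=g)\le n$ satisfies
\begin{equation}\label{eq:probe}
nR\le I\big(\Theta;\Omega(\sH_1\Phi_1)\,\big|\,S\big)+O(n).
\end{equation}
The constant is uniform when the singular values of $g$ and $\Phi$ lie in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Write $\tilde S=(S_1,S)=X+\Phi\Theta+\sigma E$, and let $\Pi_\Phi$ be the orthogonal projection onto $\range\Phi$. Then $\tilde S$ is equivalent to the pair $(g\tilde S,\Pi_\Phi\tilde S)$. We have $g\tilde S-Y_2=\sigma gE-Z_2$, and $gE$ is independent of $\Pi_\Phi E$. Therefore
\begin{align*}
I(W;\tilde S)&\le I(W;Y_2)+I(W,X;\tilde S|Y_2)\\
&\le n+h(\sigma gE-Z_2)-h(\sigma gE)+h(\Pi_\Phi\tilde S)-h(\Phi\Theta+\sigma\Pi_\Phi E)=O(n).
\end{align*}
The last two entropies are taken in $\range\Phi$. The first of them is at most $\bar KnL+O(n)$ by the power constraint, and the second is at least $\bar KnL-O(n)$.

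Let $\Omega=\Omega(\sH_1\Phi_1)$. We can generate $\hat Y=\sH_1X_1+\Omega$ from $\sH_1S_1$ by adding independent Gaussian noise and independent copies of the helper signals. Hence $I(W;\hat Y,S)=O(n)$. On the other hand, $(W,\hat Y-\sH_1\Phi_1\Theta)$ has the law of $(W,Y_1)$. By Fano's inequality,
\[
nR\le I(W;\hat Y,S,\Theta)+O(n)\le I(W;\Theta|\hat Y,S)+O(n)\le I(\Theta;W,X_1,\hat Y|S)+O(n).
\]
The last mutual information equals $I(\Theta;\Omega|S)$, because $(W,X_1)$ is independent of $(\Theta,\Omega,S)$.
\end{proof}

Now draw $\Phi$ from any fixed density. Put $\sG=\sG'(I-\Pi_\Phi)$, where $\sG'\sim\mu$ is independent of $\Phi$. This matrix lies in the given ball, and almost surely $\ker\sG=\range\Phi$. Its law is absolutely continuous with respect to $\mu$. Indeed, if $\range\Phi$ is uniformly distributed, then $\sG$ is invariant under right rotations and $\sG\sG^\top$ has a density. In general, $\range\Phi$ has a density with respect to the uniform law.

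At an $\epsilon$-achievable rate, the leakage exceeds $n$ only on a set of $\mu$-measure at most $2\epsilon$, once $n$ is large. Absolute continuity and Lemma~\ref{lem:probe} give the following statement.

\begin{itemize}
\item[($*$)] For every $\delta>0$ there is an $\epsilon>0$, independent of $P$, such that at every $\epsilon$-achievable rate and for large $n$, (\ref{eq:probe}) holds with a common constant with probability at least $1-\delta$ over $\Phi$.
\end{itemize}

\subsection{All Channel Matrices of Rank $N$}

Let $\Psi_1,\ldots,\Psi_{M+1}$ be independent standard Gaussian $N\times\bar K$ matrices. Let $\Phi_j$ be $\sH_j^\top(\sH_j\sH_j^\top)^{-1}\Psi_j$ plus an independent matrix with standard Gaussian columns in $\ker\sH_j$. Then $\Phi$ has a density, and $\sH_j\Phi_j=\Psi_j$.

Write $\Omega_j=\Omega(\Psi_j)$. For $j\ge2$, we can generate $\Omega_j$ from $\sH_jS_j$ by adding noise and fresh copies of the other helper signals. By (\ref{eq:dim}), inequality (\ref{eq:probe}) implies the case $i=1$ of
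\begin{equation}\label{eq:sym}
nR\le I\big(\Theta;\Omega_i\,\big|\,(\Omega_j)_{j\ne i}\big)+O(n).
\end{equation}
Take $\delta=\frac1{2(M+1)}$ in ($*$). The $\Psi_j$ are exchangeable, so with probability at least $\frac12$, (\ref{eq:sym}) holds for all $i$ together. We can thus fix such a realization with norms bounded independently of $n$ and $P$. Summing over $i$ and using (\ref{eq:dim}) again,
\begin{align*}
(M+1)nR&\le\sum_{i=1}^{M+1}I(\Theta;\Omega_i|\Omega_1,\ldots,\Omega_{i-1})+O(n)\\
&=I(\Theta;\Omega_1,\ldots,\Omega_{M+1})+O(n)\le(T-K)nL+O(n).
\end{align*}
Together with the point-to-point bound $R\le\min(m_1,N)L+O(1)$, this proves case (ii) and completes the proof of Theorem~\ref{th:gap}.

\subsection{Single-Antenna Helpers}

Here $\sH_2,\ldots,\sH_{M+1}$ are column vectors. For each set $\mathcal B$ of $\rho$ helpers, write
\[
\sH_1=\sum_{j\in\mathcal B}\sH_jv_{\mathcal B,j}^\top+\sH_{\mathcal B},
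\]
where the columns of $\sH_{\mathcal B}$ are orthogonal to all $\sH_j$, $j\in\mathcal B$. Then $\operatorname{rank}\sH_{\mathcal B}\le N-\rho$, and for almost every $\sH_1$ all the vectors $v_{\mathcal B,j}$ are nonzero.

Let the $\Phi_j$, $1\le j\le M+1$, be independent, each a standard Gaussian matrix multiplied by an independent factor $e^{u_j}$, with $u_j$ uniform on $[-w,w]$. For $j\in\mathcal B$, the law of $v_{\mathcal B,j}^\top\Phi_1$ is that of $\Phi_j$ with $u_j$ shifted by $\ln\|v_{\mathcal B,j}\|$. The two laws are therefore within total variation distance $c/w$, where $c$ does not depend on $w$. The $O(n)$ terms below may depend on $w$.

The observation $\Omega=\Omega(\sH_1\Phi_1)$ can be generated from $\sH_{\mathcal B}\Phi_1\Theta+\sigma E'$ and
\[
S_j'=X_j'+v_{\mathcal B,j}^\top\Phi_1\Theta+\sigma E_j',\qquad j\in\mathcal B.
\]
Put $x=\E_\Phi I(\Theta;\Omega|S)$ and $y=\E_\Phi I(\Theta;S)$. The chain rule and (\ref{eq:dim}) give
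\[
x\le\sum_{j\in\mathcal B}\E_\Phi I(\Theta;S_j'|S_2,\ldots,S_{j-1})+(N-\rho)nL+O(n).
\]
A scalar observation with coefficient vector $\phi$ carries between $0$ and $nL+n\log(1+\|\phi\|/\sigma)$ bits about $\Theta$. Replacing $S_j'$ by $S_j$ therefore changes each expectation by at most $(c/w)nL+O(n)$. We make this replacement, average over $\mathcal B$, and apply the chain rule. Together with the bound on the total information about $\Theta$, we get
\[
x\le\frac\rho My+\Big(N-\rho+\frac{\rho c}w\Big)nL+O(n),\qquad x+y\le\bar KnL+O(n).
\]
By ($*$), $x\ge(1-\delta)nR-O(n)$. We eliminate $y\ge0$, and let $P\to\infty$, $\delta\to0$ and $w\to\infty$ in this order. This gives
\[
D_s\le\min\Big\{\bar K,\ \frac{\rho\bar K+M(N-\rho)}{M+\rho}\Big\}.
\]
With $D_s\le\min(m_1,N)$, this proves case (iii).

\section{Converse for Fading Eavesdropper Gains}\label{sec:fading}

Following \cite{dj}, we first reduce to the integer inputs
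\[
A=[X]-2^L[2^{-L}X]\in\{0,\ldots,2^L-1\}^{T\times n}.
\]
Let $\bar Y_1=[\sH A]$ and $\bar Y_2=[\sG A]$. The discarded part $[2^{-L}X]$ has entropy $O(n)$ by the power constraint. Hence (R1) and (R3) give
\begin{equation}\label{eq:det}
nR\le I(W;\bar Y_1)+O(n),\qquad I(W;\bar Y_2|\sG)=O(n).
\end{equation}
We write $\eta$ for any term that is $O(n\log(L+2))$. The total correlation of a family is $\tau((B_j)_j)=\sum_jH(B_j)-H((B_j)_j)$. It bounds the mutual information between one member and all the others. To include Theorem~\ref{th:mac}, we write $W=(W_j)_j$, where $W_j$ is constant for a helper. The pairs $(W_j,A_j)$ are independent.

\subsection{What the Eavesdropper Learns}

For $k\in\{0,\ldots,L\}^n$, let $q_k(x)=([2^{-k_t}x(t)])_{t\le n}$.

\begin{lemma}\label{lem:quant}
There is a function $\kappa=\kappa(A)\in\{0,\ldots,L\}^n$ such that $Q=(\kappa,q_\kappa(A))$ and $\Lambda=\E|\kappa|$ satisfy
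\begin{align}
H(\bar Y_2|\sG)&\ge H(Q)+K\Lambda-\eta,\label{eq:q1}\\
\tau\big((W_j,A_j)_j\,\big|\,Q\big)&\le n\log(L+1).\label{eq:q2}
\end{align}
\end{lemma}

\begin{proof}
For $x$ in the support of $A$, put
\[
p_k(x)=\Pr(q_k(A)=q_k(x)),\qquad \tilde p_k(x)=\Pr\big(\|A(t)-x(t)\|_\infty<2^{k_t}\text{ for all }t\big).
\]
Let $\kappa(x)$ maximize $2^{-K|k|}p_k(x)$. Classify each $x'$ by the smallest $k_t\ge0$ with $\|x'(t)-x(t)\|_\infty<2^{k_t}$. The gains are independent over time, so (\ref{eq:coll}) gives
\[
\Pr([\sG A]=[\sG x])\le c^n\sum_k2^{-K|k|}\tilde p_k(x)\le c^n2^{-K|\kappa(x)|}p_{\kappa(x)}(x)\sum_k\frac{\tilde p_k(x)}{p_k(x)}.
\]
The box that defines $\tilde p_k(x)$ lies in the $3^{Tn}$ cells of $q_k$ that equal or touch the cell of $x$. Summing over cells gives $\E[\tilde p_k(A)/p_k(A)]\le3^{Tn}$. We apply Jensen's inequality, first over $\sG$ and then to the last sum, and obtain
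\begin{align}
H(\bar Y_2|\sG)&\ge-\sum_x\Pr(A=x)\log\Pr([\sG A]=[\sG x])\notag\\
&\ge\E[-\log p_\kappa(A)]+K\Lambda-\eta.\label{eq:q3}
\end{align}
The function $(k,z)\mapsto(L+1)^{-n}\Pr(q_k(A)=z)$ is a probability distribution. Entropy is at most cross entropy, so
\begin{equation}\label{eq:q4}
H(Q)\le\E[-\log p_\kappa(A)]+n\log(L+1).
\end{equation}
Together, (\ref{eq:q3}) and (\ref{eq:q4}) give (\ref{eq:q1}).

For fixed $k$ and $z$, the pairs $(W_j,A_j)$ remain independent given $q_k(A)=z$. Their law given $Q=(k,z)$ is this product law conditioned on an event of probability $\Pr(Q=(k,z))/\Pr(q_k(A)=z)$. Its relative entropy from the product law is minus the logarithm of this ratio. Total correlation is at most the relative entropy from any product law. After averaging, the left side of (\ref{eq:q2}) is at most $H(Q)-\E[-\log p_\kappa(A)]$, and (\ref{eq:q4}) finishes the proof.
\end{proof}

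By (\ref{eq:det}), (\ref{eq:q1}) and (R2),
\[
H(Q)+K\Lambda-\eta\le H(\bar Y_2|W,\sG)\le H(Q|W)+\min\{K\Lambda+O(n),\,H(A|W,Q)\}.
\]
The first term in the minimum shows that $I(W;Q)\le\eta$. Using this in (\ref{eq:det}), and then using the second term, we get
\begin{equation}\label{eq:sat}
nR\le I(W;\bar Y_1|Q)+\eta,\qquad H(A|W,Q)\ge K\Lambda-\eta.
\end{equation}
Thus the message is carried below the quantization levels, where the inputs must contain enough randomness to fill all $K$ dimensions of the eavesdropper.

\subsection{The Cost of Jamming at the Legitimate Receiver}

The next lemma replaces the role-of-a-helper lemma of \cite{xu1}. Its hypothesis is a local form of the subspace condition in \cite{ajn}, and its proof adapts the induction of \cite{bcct}. We need a version that tolerates the dependence created by $Q$.

\begin{lemma}\label{lem:bl}
Let $\sF_j:\R^{e_j}\to\R^d$, $1\le j\le M$, be linear maps. Suppose that $c_j\ge0$ and $\Delta$ satisfy
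\begin{equation}\label{eq:cond}
\sum_jc_j\dim\cV_j\le\dim\sum_j\sF_j\cV_j+\Delta\quad\text{for all subspaces }\cV_j\subseteq\R^{e_j}.
\end{equation}
Let $B_j$ be finitely valued random sequences, where $B_j(t)$ ranges over a set of diameter $O(2^{k_t})$. With $B=\sum_j\sF_jB_j$ and $\tau=\tau(([B_j])_j)$,
\[
\sum_jc_jH([B_j])\le H([B])+\Delta|k|+O(n+\tau).
\]
\end{lemma}

\begin{proof}
We use induction on $\sum_je_j$, the case of sum zero being trivial. The admissible $(c,\Delta)$ form a polyhedron in the nonnegative orthant of $\R^{M+1}$, since (\ref{eq:cond}) contains finitely many distinct inequalities. Its recession directions satisfy $\sum_jc_je_j\le\Delta$, and for these (R2) gives $\sum_jc_jH([B_j])\le\Delta|k|+O(n)$. It remains to treat the vertices.

Suppose first that (\ref{eq:cond}) is an equality for some $(\cV_j)$ with $0<\sum_j\dim\cV_j<\sum_je_j$. Let $\Pi'$ be the orthogonal projection onto $(\sum_j\sF_j\cV_j)^\perp$. The restrictions of the $\sF_j$ to the $\cV_j$ satisfy (\ref{eq:cond}) with the same $\Delta$. The restrictions of the $\Pi'\sF_j$ to the $\cV_j^\perp$ satisfy it with $\Delta=0$: apply (\ref{eq:cond}) to subspaces containing the $\cV_j$, and subtract the equality.

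Split $B_j=B_j'+B_j''$ with $B_j'\in\cV_j^\perp$ and $B_j''\in\cV_j$. By (R1), at a cost of $O(n)$ we may round in coordinates adapted to this splitting. Put $C=([B_j'])_j$. Both $\tau(C)$ and $\tau(([B_j''])_j|C)$ are at most $\tau$. Given $C$, the sequence $B-\sum_j\sF_jB_j''$ is known up to a bounded error. The induction hypothesis, applied once directly and once for each value of $C$, therefore gives
\begin{align*}
\sum_jc_jH([B_j'])&\le H([\Pi'B])+O(n+\tau),\\
\sum_jc_jH([B_j'']\,|\,C)&\le H([B]\,|\,C)+\Delta|k|+O(n+\tau).
\end{align*}
We have $H([B_j])\le H([B_j'])+H([B_j'']\,|\,C)+\tau$. Moreover, each of $[B]$ and $C$ determines $[\Pi'B]$ up to entropy $O(n)$, so $H([\Pi'B])\le I([B];C)+O(n)$. Adding the two inequalities proves the claim in this case.

Otherwise, at most two of the inequalities (\ref{eq:cond}) are tight. A vertex has $M+1$ independent tight constraints, so at most one $c_j$, say $c_1$, is nonzero. Let $r_1=\operatorname{rank}\sF_1$. By (R1) and (R2),
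\[
H([B_1])\le H([\sF_1B_1])+(e_1-r_1)|k|+O(n),\qquad H([\sF_1B_1])\le r_1|k|+O(n).
\]
Taking $\cV_1=\ker\sF_1$ and $\cV_1=\R^{e_1}$ in (\ref{eq:cond}), with the other subspaces zero, shows that $c_1(e_1-r_1)+(c_1-1)^+r_1\le\Delta$. Hence $c_1H([B_1])\le H([\sF_1B_1])+\Delta|k|+O(n)$. Finally, conditioning on $([B_j])_{j\ge2}$ gives $H([B])\ge H([\sF_1B_1])-\tau-O(n)$.
\end{proof}

\subsection{Combining the Bounds}\label{sec:finish}

\emph{Theorem~\ref{th:main}(a).} Let $\bar J=[\sum_{j\ge2}\sH_jA_j]$. We have
\begin{align}
nR&\le N\Lambda-H(\bar J|Q)+\eta,\label{eq:c1}\\
nR&\le(m_1-K)\Lambda+\sum_{j\ge2}H(A_j|Q)+\eta,\label{eq:c2}\\
nR&\le m_1\Lambda+\eta.\label{eq:c3}
\end{align}
All three start from the first inequality in (\ref{eq:sat}). For (\ref{eq:c1}), (R2) gives $H(\bar Y_1|Q)\le N\Lambda+O(n)$, while (\ref{eq:q2}) gives
\[
H(\bar Y_1|W,Q)\ge H(\bar J|W,A_1,Q)-O(n)\ge H(\bar J|Q)-\eta.
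\]
For (\ref{eq:c2}), use $I(W;\bar Y_1|Q)\le H(A|Q)-H(A|W,Q)$, the second inequality in (\ref{eq:sat}), and $H(A_1|Q)\le m_1\Lambda+O(n)$. For (\ref{eq:c3}), use $I(W;A|Q)\le H(A_1|Q)+\eta$, which follows from (\ref{eq:q2}).

Let $s\mapsto\alpha s+\beta$ be a linear piece of $\psi$. For subspaces $\cV_j$, $j\ge2$, and $\cS=\sum_{j\ge2}\sH_j\cV_j$, we have $\sum_{j\ge2}\dim\cV_j\le b(\cS)\le\alpha\dim\cS+\beta$. If $\alpha>0$, apply Lemma~\ref{lem:bl} for each value of $Q$, with $c_j=1/\alpha$ and $\Delta=\beta/\alpha$. Averaging and using (\ref{eq:q2}),
\begin{equation}\label{eq:c4}
\sum_{j\ge2}H(A_j|Q)\le\alpha H(\bar J|Q)+\beta\Lambda+\eta.
\end{equation}
If $\alpha=0$, then $\beta=T-m_1$, and (\ref{eq:c4}) follows from (R2). Adding (\ref{eq:c2}), (\ref{eq:c4}) and $\alpha$ times (\ref{eq:c1}) gives
\[
(1+\alpha)nR\le(m_1-K+\alpha N+\beta)\Lambda+\eta.
\]
Since $\psi$ is the minimum of its linear pieces, (\ref{eq:D}) can be written as
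\[
D=\min\Big\{m_1,\ N,\ \min_{(\alpha,\beta)}\frac{m_1-K+\alpha N+\beta}{1+\alpha}\Big\}.
\]
Thus $nR\le D\Lambda+\eta$. As $\Lambda\le nL$, we obtain $C_s^{\rm f}(P)\le DL+O(\log L)$ for every $\sH$.

\emph{Theorem~\ref{th:main}(c), case (i).} Let the gains be fixed and $K\le m_1$. A set of measure at least $1-\epsilon$ contains a matrix $g$ whose first block $g_1$ has its $K$th singular value bounded below in terms of $\epsilon$. For such a $g$ in the secure set, (\ref{eq:det}), (R1) and (R2) give
\begin{align*}
nR\le H(A|\bar Y_2)+O(n)&\le\sum_{j\ge2}H(A_j)+H(A_1\,|\,[g_1A_1])+O(n)\\
&\le\sum_{j\ge2}H(A_j)+(m_1-K)nL+O(n).
\end{align*}
This is the secrecy penalty bound of \cite{xu1,ny}. It is (\ref{eq:c2}) with $Q$ constant, $\Lambda=nL$, and $O(n)$ in place of $\eta$. The inputs are independent, so (\ref{eq:c1}), (\ref{eq:c3}) and (\ref{eq:c4}) hold with the same substitutions. Hence $R\le DL+O(1)$. Only one matrix $g$ was used, so in this case even full eavesdropper CSI does not increase the secure d.o.f.

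\emph{Theorem~\ref{th:mac}.} It suffices to bound the sum rate $R$ of the multiple access channel. Condition throughout on $\sH^n$, and apply Lemma~\ref{lem:quant} for each of its values. Its error terms are uniform, so (\ref{eq:sat}) holds on average. Counting integer preimages gives
\[
H(A_j\,|\,[\sH_jA_j])\le N\sum_t\E\log\big(1+c\|\sH_j(t)^{-1}\|\big)=O(n).
\]
With (\ref{eq:q2}), it follows that for every $j$,
\[
H(\bar Y_1|W,Q)\ge H\big(A_j\,\big|\,W,Q,(A_i)_{i\ne j}\big)-O(n)\ge H(A_j|W,Q)-\eta.
\]
Summing over $j$ and using (\ref{eq:sat}) gives $(M+1)H(\bar Y_1|W,Q)\ge K\Lambda-\eta$. Therefore
\[
nR\le H(\bar Y_1|Q)-H(\bar Y_1|W,Q)+\eta\le\Big(N-\frac K{M+1}\Big)nL+\eta,
\]
which matches Section~\ref{sec:square}.

\section{Conclusions}

We extended blind cooperative jamming to any number of helpers and antennas, and showed that the resulting secure d.o.f.\ (\ref{eq:D}) is optimal whenever the eavesdropper gains fade. For fixed gains we proved optimality in the three cases of Theorem~\ref{th:main}(c). With $N$ antennas at each legitimate terminal, we determined the secrecy capacity to within a constant: each eavesdropper antenna costs exactly $\frac1{M+1}$ secure d.o.f., and nonlinear codes cannot reduce this cost. For fixed gains and the remaining antenna configurations, we have proved only that (\ref{eq:D}) is achievable. Its optimality there remains open, because Lemma~\ref{lem:quant} uses the independence of the gains over time.

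\end{document}
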